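\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Zero Lie products without property $\mathbb{B}$]{Zero Lie product determined Banach algebras without property $\mathbb{B}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{\emph{Mathematics Subject Classification}. 46H05, 46H20, 46H25, 43A20, 16R40.}
\keywords{Zero Lie product determined Banach algebra, property $\mathbb{B}$, amenability, weak amenability, cyclic amenability, Jordan derivation.}

\begin{abstract}
A Banach algebra $A$ is zero Lie product determined when the only continuous bilinear functionals vanishing on its commuting pairs are the functionals $(a,b)\mapsto\tau(ab-ba)$ with $\tau\in A^*$. This is known to hold if $A$ is weakly amenable and has both property $\mathbb{B}$ and a bounded approximate identity. We remove the approximate identity from this result and show that property $\mathbb{B}$ is needed only modulo an ideal with Lie solvable quotient. It follows that every finitely generated amenable Banach algebra is zero Lie product determined. For two generators cyclic amenability is enough, which answers a question of Alaminos, Bre\v sar, Extremera, and Villena. Both bounds on the number of generators are sharp. In particular, we construct a separable, semisimple, amenable Banach algebra which is not zero Lie product determined.
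\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra, and write $[a,b]=ab-ba$. We are concerned with the continuous bilinear functionals $\varphi\colon A\times A\to\mathbb{C}$ such that
\begin{equation}\label{Z}
a,b\in A, \ [a,b]=0 \ \ \Longrightarrow \ \ \varphi(a,b)=0.
\end{equation}
Following Alaminos, Bre\v sar, Extremera, and Villena~\cite{I}, we call $A$ \emph{zero Lie product determined} if each of them can be written as
\begin{equation}\label{inner}
\varphi(a,b)=\tau([a,b]) \quad (a,b\in A)
\end{equation}
with $\tau\in A^*$. Two kinds of hypotheses have been used to reach this conclusion. The first one provides commuting pairs: $A$ has \emph{property $\mathbb{B}$} \cite{ABEV0} if every continuous bilinear functional $\psi$ which vanishes on the pairs with $ab=0$ satisfies
\begin{equation}\label{bal}
\psi(ab,c)=\psi(a,bc)
\end{equation}
for all $a,b,c\in A$. The second one is cohomological. The continuous derivations from $A$ into $A^*$ correspond to the continuous bilinear functionals with
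\begin{equation}\label{der}
\varphi(ab,c)=\varphi(a,bc)+\varphi(b,ca) \quad (a,b,c\in A).
\end{equation}
The algebra is \emph{weakly amenable} if all of these have the form~\eqref{inner}, and \emph{cyclically amenable} if the skew-symmetric ones do. Amenable Banach algebras are weakly amenable.

It was proved in~\cite{I} that amenable Banach algebras with property $\mathbb{B}$, and hence the group algebras of amenable groups, are zero Lie product determined. The sequel~\cite{II} extends this to weakly amenable Banach algebras having property $\mathbb{B}$ and a bounded approximate identity, and thereby to all group algebras; see also~\cite{Bbook,BGV}. The same paper observes that it suffices to know that $A$ is cyclically amenable and that continuous Jordan derivations from $A$ into $A^*$ are derivations. The latter is true for symmetrically amenable algebras, by a theorem of Johnson~\cite{J}, and for algebras generated by $[[A,A],[A,A]]$, by the work of Bre\v sar~\cite{Bj,Bz}. These results do not decide whether amenability alone is enough.

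Our aim is to find out how much of property $\mathbb{B}$ is really needed. We prove that a Banach algebra $A$ is zero Lie product determined in each of the following cases (generation of Banach algebras is always meant topologically).
\begin{enumerate}
\item[(a)] $A$ is weakly amenable and has property $\mathbb{B}$, or merely a relative version of it (Theorem~\ref{twa}). No approximate identity is required.
\item[(b)] $A$ is amenable and finitely generated, or finitely generated over its centre (Theorem~\ref{tfg}).
\item[(c)] $A$ is cyclically amenable and generated by two elements (Theorem~\ref{ttwo}).
\end{enumerate}
Statement (a) contains the two results on algebras with property $\mathbb{B}$ quoted above, while in (b) and (c) this property is absent altogether. Statement (c) answers the question, raised in~\cite[Section~3]{II}, of whether the $\ell^1$-algebra of the free semigroup on two generators is zero Lie product determined. We also show that (c) fails for three generators and that (b) fails for countably many (Theorem~\ref{tex}). So property $\mathbb{B}$ cannot simply be deleted from the theorem of~\cite{I}. The same example shows that amenability does not imply property $\mathbb{B}$, and that Johnson's theorem does not extend to amenable Banach algebras.

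We proceed as follows. Section~\ref{s2} contains the example with three generators. In Section~\ref{s3} we study the trilinear functional which measures the failure of~\eqref{der}. Statement (a) is proved in Section~\ref{s4}, and statements (b) and (c) in Section~\ref{s5}. Section~\ref{s6}, the longest one, is devoted to the amenable example.

\section{A first example}\label{s2}

We will twice use Cohn's centralizer theorem~\cite[Section~6.7]{C}, in the following form. \emph{If $\mathbb{F}$ is a field and $X$ is a finite set, then any two commuting elements of the algebra $\mathbb{F}\langle\langle X\rangle\rangle$ of noncommutative formal power series belong to $\mathbb{F}[[z]]$ for some series $z$ with zero constant term.}

Let $\mathbb{S}_n$ be the free semigroup on $x_1,\dots,x_n$. Gr\o nb\ae k~\cite{Gr} showed that $\ell^1(\mathbb{S}_n)$ is cyclically amenable.

\begin{proposition}\label{pfree}
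If $n\ge 3$, then $\ell^1(\mathbb{S}_n)$ is not zero Lie product determined.
\end{proposition}

\begin{proof}
We view $\ell^1(\mathbb{S}_n)$ inside $\mathbb{C}\langle\langle x_1,\dots,x_n\rangle\rangle$ and write $a(s)$ for the coefficient of a word $s$ in a series $a$. Put
\[
\lambda(a)=a(x_1x_2)-a(x_2x_1),\quad \mu(a)=a(x_3),\quad
\varphi(a,b)=\lambda(a)\mu(b)-\mu(a)\lambda(b).
\]
If $z$ has zero constant term, then $\lambda(z^i)=\mu(z^i)=0$ for $i\ne 1$, so that $\varphi$ vanishes on $\mathbb{C}[[z]]\times\mathbb{C}[[z]]$. By Cohn's theorem, $\varphi$ satisfies~\eqref{Z}. But~\eqref{der} fails for $(a,b,c)=(x_1,x_2,x_3)$, and so~\eqref{inner} is impossible.
\end{proof}

\section{A trilinear functional}\label{s3}

In this section $A$ is an arbitrary complex algebra. Products and commutators of subspaces denote linear spans, and we set $A^{(1)}=[A,A]$ and $A^{(n+1)}=[A^{(n)},A^{(n)}]$. These are Lie ideals of $A$. We call a bilinear functional $\varphi$ on $A$ \emph{admissible} if
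\[
\varphi(a,a)=\varphi(a^2,a)=0 \quad (a\in A).
\]
Condition~\eqref{Z} implies admissibility, and admissibility implies skew-symmetry. For an admissible $\varphi$ we define
\[
\Gamma(a,b,c)=\Gamma_\varphi(a,b,c)=\varphi(ab,c)+\varphi(bc,a)+\varphi(ca,b).
\]
Thus $\Gamma=0$ if and only if~\eqref{der} holds. In particular, a continuous admissible functional on a cyclically amenable Banach algebra has the form~\eqref{inner} if and only if $\Gamma=0$.

\begin{lemma}\label{lid}
Let $\varphi$ be admissible. Then $\Gamma$ is alternating and, for all $a,b,c,d\in A$,
\begin{gather}
\Gamma(ab,c,d)+\Gamma(cd,a,b)=\Gamma(bc,d,a)+\Gamma(da,b,c),\label{g1}\\
\Gamma(a^2,a,d)=0,\label{g2}\\
\Gamma([a,b],c,d)=-\Gamma([c,d],a,b).\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
Cyclic permutations of the variables do not change $\Gamma$, and the linearization of $\varphi(a^2,a)=0$ reads $\Gamma(a,b,c)+\Gamma(b,a,c)=0$. So $\Gamma$ is alternating. By the skew-symmetry of $\varphi$, the left-hand side of~\eqref{g1} equals
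\[
T(a,b,c,d)=\varphi(abc,d)+\varphi(bcd,a)+\varphi(cda,b)+\varphi(dab,c).
\]
Since $T$ is invariant under cyclic permutations, \eqref{g1} follows, and the case $a=b=c$ gives~\eqref{g2}. Finally, the functional
\[
\Gamma([a,b],c,d)+\Gamma([c,d],a,b)=T(a,b,c,d)+T(d,c,b,a)
\]
is invariant under cyclic permutations and changes sign when $a$ and $b$ are interchanged. It is therefore alternating. As a cycle of length four is an odd permutation, it must be zero.
\end{proof}

We write
\[
N_\varphi=\{a\in A : \Gamma(a,b,c)=0 \text{ for all } b,c\in A\}.
\]
That $N_\varphi$ contains the subalgebra generated by $A^{(2)}$ is a result of Bre\v sar~\cite[Theorem~2.1]{Bz}, based on~\cite{Bj}. The passage to an ideal in the next lemma is a classical argument of Herstein~\cite{H}. We include a direct proof.

\begin{lemma}\label{lN}
Let $\varphi$ be admissible. Then $N_\varphi$ is a subalgebra of $A$ which contains $A^{(2)}$ and the ideal generated by $A^{(3)}$.
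\end{lemma}

\begin{proof}
If $a,b\in N_\varphi$, then the last three terms in~\eqref{g1} vanish, so $ab\in N_\varphi$.

For $u=\sum_i[a_i,b_i]$ and $v=\sum_j[c_j,d_j]$, identity~\eqref{g3} allows us to put
\[
\beta(u,v)=\sum_j\Gamma(u,c_j,d_j)=-\sum_i\Gamma(v,a_i,b_i).
\]
The two expressions show that $\beta$ is a well-defined skew-symmetric bilinear form on $A^{(1)}$. For $a\in A$ we have
\[
\beta(u,[a,v])=\Gamma(u,a,v)=-\Gamma(v,a,u)=\beta([a,u],v).
\]
Hence each operator $\operatorname{ad}a=[a,\,\cdot\,]$ is symmetric with respect to $\beta$. The commutator of two symmetric operators is antisymmetric, so $\operatorname{ad}[a,b]=[\operatorname{ad}a,\operatorname{ad}b]$ is both symmetric and antisymmetric. This means that $\beta(A^{(1)},A^{(2)})=0$. Consequently, $\Gamma(u,c,d)=\beta(u,[c,d])=0$ for $u\in A^{(2)}$.

If $u,v\in A^{(2)}$ and $a\in A$, then
\[
[u,v]a=[u,va]-v[u,a]\in A^{(2)}+A^{(2)}A^{(2)}\subseteq N_\varphi.
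\]
So $N_\varphi$ contains $A^{(3)}+A^{(3)}A$, which is a two-sided ideal because $A^{(3)}$ is a Lie ideal.
\end{proof}

\section{Weakly amenable Banach algebras}\label{s4}

For a Banach algebra $A$, let $I_n(A)$ be the closed ideal generated by $A^{(n)}$. By Lemma~\ref{lN}, $I_3(A)\subseteq N_\varphi$ for every continuous admissible $\varphi$. We will deal with the remaining part of $A$ in two stages, using zero products in the first and weak amenability in the second.

Let $I\subseteq L$ be closed ideals of $A$. We say that $L$ has \emph{property $\mathbb{B}$ modulo $I$} if~\eqref{bal} holds on $L$ for every continuous bilinear functional $\psi\colon L\times L\to\mathbb{C}$ which vanishes on the pairs with $ab=0$, on $I\times L$, and on $L\times I$. This is the case if $L$ has property $\mathbb{B}$, and also, trivially, if $L=I$. The double application of property $\mathbb{B}$ in the next proof is modelled on~\cite[Lemma~4.1]{I}.

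\begin{lemma}\label{lB}
Let $A$ be a Banach algebra, let $I=I_3(A)$, and let $L\supseteq I$ be a closed ideal such that $L^2+I$ is dense in $L$ and $L$ has property $\mathbb{B}$ modulo $I$. Then $L\subseteq N_\varphi$ for every continuous bilinear functional $\varphi$ satisfying~\eqref{Z}.
\end{lemma}

\begin{proof}
Let $a,b,r,t\in L$ be such that $ab=rt=0$. Both products of $br$ and $ta$ are zero, and therefore
\[
\Gamma(b,r,ta)=\varphi(br,ta)+\varphi(rta,b)+\varphi(tab,r)=0.
\]
Keep $r,t$ with $rt=0$ fixed. Since $I\subseteq N_\varphi$, the hypothesis applies to the functional $(a,b)\mapsto\Gamma(b,r,ta)$ and gives
\[
\Gamma(b,r,tax)=\Gamma(xb,r,ta) \quad (a,b,x\in L).
\]
Comparing this with~\eqref{g1} for the quadruple $(x,b,r,ta)$, we get $\Gamma(br,ta,x)=0$. Now fix $a,b,x\in L$ and apply the hypothesis to $(r,t)\mapsto\Gamma(br,ta,x)$. The result is that $\Gamma(bry,ta,x)=\Gamma(br,yta,x)$ for all $r,y,t\in L$. As $L^2+I$ is dense in $L$, it follows that
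\begin{equation}\label{e41}
\Gamma(uy,v,x)=\Gamma(u,yv,x) \quad (u,y,v\in L)
\end{equation}
for each $x\in L$.

Whenever an element $x\in A$ satisfies~\eqref{e41}, we have
\[
\Gamma(uy,v,x)=-\Gamma(yv,u,x)=\Gamma(vu,y,x)=-\Gamma(uy,v,x),
\]
and so $\Gamma(L,L,x)=0$ by density. In particular, $\Gamma(L,L,L)=0$. Using this in~\eqref{g1} for the quadruple $(u,y,v,x)$, we find that~\eqref{e41} holds for all $x\in A$. Thus $\Gamma(L,L,A)=0$. A last application of~\eqref{g1}, with $a,b\in L$ and $c,d\in A$, gives $\Gamma(ab,c,d)=0$. Hence $L^2+I\subseteq N_\varphi$, and $N_\varphi$ is closed.
\end{proof}

We recall that $A^2$ is dense in $A$ if $A$ is weakly amenable~\cite[Theorem~2.8.63]{D}.

\begin{lemma}\label{lcomm}
Let $A$ be a weakly amenable Banach algebra, and let $\varphi$ be a continuous admissible functional such that $I_1(A)\subseteq N_\varphi$. Then $\Gamma=0$.
\end{lemma}

\begin{proof}
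By assumption, the order of the factors within an argument of $\Gamma$ is irrelevant. The linearization of~\eqref{g2} therefore takes the form
\begin{equation}\label{e42}
\Gamma(ab,c,d)=\Gamma(a,bc,d)+\Gamma(b,ca,d) \quad (a,b,c,d\in A).
\end{equation}
Fix $t,d\in A$. Replacing $c$ by $ct$ in~\eqref{e42}, we see that $\psi(a,c)=\Gamma(a,ct,d)$ satisfies~\eqref{der}. By weak amenability, $\psi$ is skew-symmetric. Using~\eqref{e42} again, we obtain
\[
\Gamma(ab,t,d)=\psi(a,b)+\psi(b,a)=0 \quad (a,b\in A).
\]
The density of $A^2$ completes the proof.
\end{proof}

\begin{theorem}\label{twa}
Let $A$ be a weakly amenable Banach algebra, and let $I=I_3(A)$. Suppose that there is a closed ideal $L$ of $A$ such that
\begin{enumerate}
\item $A/L$ is commutative,
\item $L^2+I$ is dense in $L$,
\item $L$ has property $\mathbb{B}$ modulo $I$.
\end{enumerate}
Then $A$ is zero Lie product determined. If $L=A$, then weak amenability may be replaced by cyclic amenability.
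\end{theorem}

\begin{proof}
Let $\varphi$ be continuous and satisfy~\eqref{Z}. By (1) we have $I\subseteq I_1(A)\subseteq L$, and Lemma~\ref{lB} gives $L\subseteq N_\varphi$. If $L=A$, this says that $\Gamma=0$; otherwise $\Gamma=0$ by Lemma~\ref{lcomm}. Cyclic amenability now yields~\eqref{inner}.
\end{proof}

The two extreme choices $L=A$ and $L=I$ give the following corollaries.

\begin{corollary}\label{cB}
Every weakly amenable Banach algebra with property $\mathbb{B}$ is zero Lie product determined. More generally, so is every cyclically amenable Banach algebra $A$ with property $\mathbb{B}$ in which $A^2$ is dense.
\end{corollary}

\begin{corollary}\label{csolv}
If $A$ is weakly amenable and $A/I_3(A)$ is commutative, then $A$ is zero Lie product determined.
\end{corollary}

In~\cite{I,II} the zero Lie product property is deduced from the representation $\varphi(a,b)=\tau_1(ab)+\tau_2(ba)$ of the functionals which vanish on the pairs with $ab=ba=0$. Corollary~\ref{cB} cannot be obtained in this way. Indeed, $\ell^2$ with the pointwise product is weakly amenable and has property $\mathbb{B}$, but $\varphi(a,b)=\sum_n a_nb_n$ has no such representation.

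\section{Finitely generated Banach algebras}\label{s5}

Let $\pi\colon A\widehat\otimes A\to A$ be the product map. A Banach algebra $A$ is \emph{amenable} if it has an \emph{approximate diagonal}, that is, a bounded net $(u_\lambda)$ in $A\widehat\otimes A$ with $a\cdot u_\lambda-u_\lambda\cdot a\to 0$ and $\pi(u_\lambda)a\to a$ for all $a\in A$. Amenability passes to quotients by closed ideals.

\begin{lemma}\label{lam}
Let $A$ be an amenable Banach algebra. If $I_1(A)$ is nilpotent, then $A$ is commutative.
\end{lemma}

\begin{proof}
Put $I=I_1(A)$. It is enough to show that $I^2$ is dense in $I$, for then so is every power of $I$. Passing to $A/\overline{I^2}$, we may assume that $I^2=0$, and we have to prove that $A$ is commutative.

Fix $a\in A$, and let $\pi_a\colon A\widehat\otimes A\to A$ be the continuous bimodule homomorphism given by $\pi_a(b\otimes c)=bac$. Since $bca-bac\in I$, the elements $m_\lambda=\pi(u_\lambda)a-\pi_a(u_\lambda)$ belong to $I$. For each $x\in A$ we have $[\pi_a(u_\lambda),x]\to0$, whence
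\begin{equation}\label{e51}
[a,x]=\lim_\lambda\,[m_\lambda,x].
\end{equation}
For $x\in I$ the right-hand side is zero. As $a$ is arbitrary, $I$ is central. But then the right-hand side of~\eqref{e51} is zero for every $x\in A$.
\end{proof}

\begin{lemma}\label{lpi}
Let $C$ be a finitely generated complex algebra with $C^{(3)}=0$. Then the ideal generated by $[C,C]$ is nilpotent.
\end{lemma}

\begin{proof}
We may adjoin an identity to $C$. The condition $C^{(3)}=0$ is a nontrivial multilinear polynomial identity. By Kaplansky's theorem, a primitive quotient of $C$ is simple and finite-dimensional over its centre. After an extension of scalars it becomes a matrix algebra $M_n(\mathbb{F})$ satisfying the same identity. Since $\mathfrak{sl}_n(\mathbb{F})$ is a nonzero perfect Lie algebra for $n\ge2$, we must have $n=1$. Thus $[C,C]$ lies in the Jacobson radical of $C$. By the Razmyslov--Kemer--Braun theorem~\cite{Br}, the radical of a finitely generated algebra over a field which satisfies a polynomial identity is nilpotent.
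\end{proof}

\begin{theorem}\label{tfg}
Let $A$ be an amenable Banach algebra which is generated by its centre together with finitely many elements. Then $A$ is zero Lie product determined.
\end{theorem}

\begin{proof}
Put $B=A/I_3(A)$. Let $Z\subseteq B$ be the image of the centre of $A$, and let $C\subseteq B$ be the subalgebra generated algebraically by the images of the remaining generators. By Lemma~\ref{lpi}, the ideal $K$ of $C$ generated by $[C,C]$ is nilpotent. Then $K+ZK$ is a nilpotent ideal of the dense subalgebra $Z+C+ZC$ and contains all its commutators. Taking closures, we see that $I_1(B)$ is nilpotent. So $B$ is commutative by Lemma~\ref{lam}, and Corollary~\ref{csolv} applies.
\end{proof}

For two generators, the vanishing of $\Gamma$ is a purely algebraic fact.

\begin{lemma}\label{ltwo}
Let $A$ be a complex algebra generated by two elements $x$ and $y$. Then $\Gamma_\varphi=0$ for every admissible $\varphi$.
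\end{lemma}

\begin{proof}
We may assume that $A$ is the free algebra without identity on $x,y$. Say that $\varphi$ has degree $n$ if it vanishes on all pairs of words of total length different from $n$. A skew-symmetric $\varphi$ is admissible exactly when $\Gamma_\varphi$ is alternating, so the homogeneous components of an admissible functional are admissible. We may thus assume that $\varphi$ has degree $n$ and argue by induction, the case $n\le2$ being trivial.

For each word $d$, the functional $\Gamma(\,\cdot\,,\,\cdot\,,d)$ has smaller degree and is admissible by~\eqref{g2}. The induction hypothesis gives
\begin{equation}\label{e52}
\Gamma(ab,c,d)+\Gamma(bc,a,d)+\Gamma(ca,b,d)=0 \quad (a,b,c,d\in A).
\end{equation}
Put $R(a,b,c,d)=\Gamma([a,b],c,d)$. This functional is skew-symmetric in $a,b$ and in $c,d$, and~\eqref{e52} implies that
\[
R(a,b,c,d)+R(b,c,a,d)+R(c,a,b,d)=0.
\]
As for a curvature tensor, summing this over the cyclic permutations of $(a,b,c,d)$ yields $R(c,a,b,d)=R(b,d,c,a)$. Together with~\eqref{g3}, this shows that $R=0$, that is, $[A,A]\subseteq N_\varphi$.

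Let $f=\Gamma(x,y,\,\cdot\,)$ and $k=[x,y]$. We have just seen that $f$ vanishes on commutators. Both $k$ and $yk=[yx,y]$ lie in $N_\varphi$, so~\eqref{g1} for the quadruple $(k,z,x,y)$ gives $f(kz)=0$ for all $z\in A$. It follows that $f$ vanishes on the ideal generated by $k$. In other words, the value of $f$ at a word does not depend on the order of its letters.

By~\eqref{e52}, the functional $\psi=\Gamma(x,\,\cdot\,,\,\cdot\,)$ satisfies~\eqref{der}. Since $\psi(x,\,\cdot\,)=0$ and $\psi(y,\,\cdot\,)=f$, for every word $s$ we obtain
\[
\psi(s,z)=\sum_{s=uyv}f(vzu) \quad (z\in A),
\]
where the words $u$ and $v$ may be empty. If $y$ occurs $m$ times in $s$, then the choice $z=y$ gives $-f(s)=\psi(s,y)=mf(s)$. Hence $f=0$, and so $\psi=0$, which means that $x\in N_\varphi$. By symmetry $y\in N_\varphi$, and $N_\varphi=A$ by Lemma~\ref{lN}.
\end{proof}

\begin{theorem}\label{ttwo}
Every cyclically amenable Banach algebra which is generated by two elements, possibly together with an identity, is zero Lie product determined.
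\end{theorem}

\begin{proof}
Let $\varphi$ be continuous and satisfy~\eqref{Z}. If there is an identity, then $\varphi(1,\,\cdot\,)=0$ and hence $1\in N_\varphi$. By Lemma~\ref{ltwo} and continuity, $\Gamma=0$, and~\eqref{inner} follows.
\end{proof}

Combining this with Proposition~\ref{pfree}, we answer the question from~\cite{II}.

\begin{corollary}
The Banach algebra $\ell^1(\mathbb{S}_n)$ is zero Lie product determined if and only if $n\le2$.
\end{corollary}

\section{An amenable Banach algebra without property $\mathbb{B}$}\label{s6}

We now show that Theorem~\ref{tfg} does not extend to countably many generators. First we construct an amenable Banach algebra $Q$ carrying an admissible functional $\varphi_0$ with $\Gamma_{\varphi_0}\neq0$. This functional does not satisfy~\eqref{Z}. We then build an amenable extension of $Q$ to which the offending commuting pairs do not lift.

A Banach algebra is \emph{$C$-amenable} if it has an approximate diagonal bounded by $C$. We use three standard facts (see~\cite[Chapter~2]{Ru}).
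\begin{itemize}
\item A Banach algebra which is the closed linear span of an abelian multiplicative group of elements of norm at most $1$ is $1$-amenable. This applies in particular to $C(Y)$ for a compact space $Y$.
\item A $c_0$-sum of $C$-amenable Banach algebras, with $C$ fixed, is amenable.
\item If a closed ideal and the corresponding quotient are amenable, then so is the whole algebra.
\end{itemize}

Most of our norms are obtained in the same way. If $\Sigma$ is a multiplicatively closed set spanning an algebra $B$, then
\[
\|b\|_\Sigma=\inf\Bigl\{\sum_i|\lambda_i| : b=\sum_i\lambda_is_i,\ \lambda_i\in\mathbb{C},\ s_i\in\Sigma\Bigr\}
\]
(with finite sums) is a submultiplicative seminorm. It is a norm if $B$ is finite-dimensional and $\Sigma$ is bounded. A linear map on $B$ is contractive as soon as it takes $\Sigma$ into the unit ball.

A $\mathbb{Z}_2$-graded algebra $R=R_0\oplus R_1$ is \emph{supercommutative} if its even part $R_0$ is central and the elements of its odd part $R_1$ anticommute. The first lemma is a graded relative of Read's commutative radical amenable algebra~\cite{Re}. The method of successive extensions of finite-dimensional algebras is taken from there, and the embedding of nilpotent commutative algebras in amenable ones goes back to Gr\o nb\ae k and Willis~\cite{GW}.

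\begin{lemma}\label{lR}
There exists a unital supercommutative Banach algebra $R=R_0\oplus R_1$, with $R_0$ and $R_1$ closed, such that:
\begin{enumerate}
\item $R_0$ is $1$-amenable;
\item there is a sequence $(w_n)$, each term of which is an average of finitely many products of two elements of the unit ball of $R_1$, such that $w_nr\to r$ for all $r\in R_1$;
\item $\xi\eta\neq0$ for some $\xi,\eta\in R_1$;
\item $R$ is the closure of the union of an increasing sequence of finite-dimensional graded subalgebras.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider pairs $(B,\Sigma)$ of the following kind. The algebra is $B=\Lambda\otimes\mathbb{C}^\Omega$, where $\Lambda$ is a unital Grassmann algebra on finitely many odd generators and $\mathbb{C}^\Omega$ is the algebra of functions on a finite abelian group $\Omega$, regarded as even. The set $\Sigma$ is multiplicatively closed, consists of homogeneous elements, and contains the generators of $\Lambda$ and the characters of $\Omega$. We call $(B',\Sigma')$ an \emph{extension} of $(B,\Sigma)$ if $B\subseteq B'$, $\Sigma\subseteq\Sigma'$, and there is a linear projection $\Phi$ of $B'$ onto $B$ with $\|\Phi(s)\|_\Sigma\le1$ for all $s\in\Sigma'$. In that case $\|\cdot\|_{\Sigma'}$ agrees with $\|\cdot\|_\Sigma$ on $B$. Given $0<\varepsilon\le1$, we describe two extensions.

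\emph{First extension.} Adjoin new Grassmann generators $u_1,v_1,\dots,u_N,v_N$ and put $w=N^{-1}\sum_iu_iv_i$. Let $\Sigma'$ be the semigroup generated by $\Sigma$, the new generators, and the elements $\varepsilon^{-1}(1-w)s$ with $s\in\Sigma$ odd. A product of more than $d=\dim B$ odd elements of $B$ is zero. Hence every nonzero element of $\Sigma'$ has the form
\[
\pm\varepsilon^{-j}s\mu(1-w)^j,
\]
where $s\in\Sigma$, $\mu$ is a monomial in the new generators, and $0\le j\le d$.

Put $q=1-\varepsilon/2$ and $z_S=\prod_{i\in S}u_iv_i$ for $S\subseteq\{1,\dots,N\}$. Define a linear functional $\ell$ on the Grassmann algebra of the new generators by $\ell(z_S)=q^{|S|}$ and $\ell(\mu)=0$ for the monomials not of the form $\pm z_S$. Let $\Phi(b\mu)=\ell(\mu)b$ for $b\in B$. We must check that $|\ell(\mu(1-w)^j)|\le\varepsilon^j$. This is clear unless $\mu=\pm z_S$ and $j\ge1$. With $m=|S|$ we have $\ell(z_Sw^i)=q^{m+i}P_i$, where $P_i$ is the probability that $i$ independent uniformly chosen indices are distinct and lie outside $S$. Since $0\le1-P_i\le i(m+i)/N$, the binomial formula gives
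\[
|\ell(z_S(1-w)^j)|\le(\varepsilon/2)^j+2^dd(m+d)q^m/N.
\]
The sequence $((m+d)q^m)_m$ is bounded, so the required inequalities hold for large $N$. In this extension $\|s-ws\|_{\Sigma'}\le\varepsilon$ for all odd $s\in\Sigma$.

\emph{Second extension.} Let $x$ be a product of two generators of $\Lambda$. It is central, belongs to $\Sigma$, and has square zero. Choose $m$ with $t=2^{-m}\le\varepsilon^2/4$, and define a function $\sigma$ on $\Omega'=\mathbb{Z}_2^{2m+1}$ by
\[
\sigma(\omega)=(-1)^{\omega_0+\omega_1\omega_2+\omega_3\omega_4+\dots+\omega_{2m-1}\omega_{2m}}.
\]
The mean of $\sigma$ is zero. For each character $g$ of $\Omega'$ the mean of $g\sigma$ has modulus at most $t$, because each of the $m$ pairs of coordinates contributes a factor $\pm\frac12$. Let $B'=B\otimes\mathbb{C}^{\Omega'}$ and $r=t\sigma-x$. Let $\Sigma'$ consist of the elements $\varepsilon^{-j}sgr^j$, where $s\in\Sigma$, $g$ is a character of $\Omega'$, and $j\ge0$. For $F\in B'$, define $\Phi(F)$ to be the mean over $\Omega'$ of $F(1+t^{-1}\sigma x)$. This is a $B$-linear projection onto $B$. If $g\neq1$, then $\Phi(g)=\lambda x$ with $|\lambda|\le1$. For $j\ge1$ we have
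\[
r^j(1+t^{-1}\sigma x)=t^j\sigma^j+(1-j)t^{j-1}\sigma^{j-1}x,
\]
and therefore
\[
\|\Phi(gr^j)\|_\Sigma\le t^j+(j-1)t^{j-1}\le(2\sqrt t\,)^j\le\varepsilon^j.
\]
So $(B',\Sigma')$ is an extension, and $\|x-t\sigma\|_{\Sigma'}\le\varepsilon$.

Now start with the Grassmann algebra on $\xi,\eta$, the trivial group, and the semigroup $\Sigma$ generated by $1,\xi,\eta$. Here $\|\xi\eta\|_\Sigma=1$. At the $n$th stage take $\varepsilon=1/n$, perform the first extension, which provides $w_n$, and then perform the second extension once for each product of two of the Grassmann generators now present. Let $R$ be the Hausdorff completion of the union. Since the sets $\Sigma$ consist of homogeneous elements, the projections onto the even and odd parts are contractive, and $R$ inherits the grading. Assertions (2), (3), and (4) hold by construction. The characters of all the groups involved form an abelian group in the unit ball of $R_0$. By the second extension, its closed linear span contains every product of two Grassmann generators. Being a subalgebra, this span is $R_0$, which proves (1).
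\end{proof}

The next algebra is a Banach version of the algebra $M_{1,1}$ familiar from the theory of polynomial identities.

\begin{lemma}\label{lQ}
There exist an amenable Banach algebra $Q$, which is the closure of the union of an increasing sequence of finite-dimensional nilpotent subalgebras, and a continuous bilinear functional $\varphi_0$ on $Q$ such that $\Gamma_{\varphi_0}\ne0$ and
\begin{equation}\label{pow}
\varphi_0(z^i,z^j)=0 \quad\text{for all $z$ and all } i,j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be as in Lemma~\ref{lR}, and let
\[
Q=\begin{pmatrix}\overline{R_1^2}&R_1\\ R_1&\overline{R_1^2}\end{pmatrix}\subseteq M_2(R),
\]
normed by the sum of the norms of the entries. Replacing $R_1$ by the odd parts of the subalgebras in Lemma~\ref{lR}(4), we obtain the required nilpotent subalgebras. We write $E_{ij}$ for the matrix units.

Choose $\omega\in R^*$ with $\omega(\xi\eta)\neq0$ and put $\varphi_0(x,y)=\omega(x_{12}y_{12})$. The $(1,2)$ entry of every power of $z\in Q$ lies in $R_0z_{12}$, and $z_{12}^2=0$. This proves~\eqref{pow}. Moreover,
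\[
\Gamma_{\varphi_0}(w_nE_{11},\xi E_{12},\eta E_{12})=\omega(w_n\xi\eta)\to\omega(\xi\eta)\ne0.
\]

It remains to prove amenability. Fix $n$, write $w_n=N^{-1}\sum_{i=1}^Nu_iv_i$ with $u_i,v_i$ in the unit ball of $R_1$, and set
\[
p_0=q_0=w_nE_{11},\qquad p_i=N^{-1}u_iE_{21},\quad q_i=v_iE_{12}\quad(1\le i\le N).
\]
Then $\sum_i\|p_i\|\|q_i\|\le2$, and the elements $e_n=\sum_ip_iq_i=w_n^2E_{11}+w_nE_{22}$ form an approximate identity of $Q$. For $p,q\in Q$ and $m\in R_0\widehat\otimes R_0$, let $\langle p,m,q\rangle\in Q\widehat\otimes Q$ be the image of $m$ under $a\otimes b\mapsto ap\otimes bq$. Take an approximate diagonal $(m_\lambda)$ of $R_0$ bounded by $1$, and put $U_{n,\lambda}=\sum_i\langle p_i,m_\lambda,q_i\rangle$. Then $\|U_{n,\lambda}\|\le2$ and $\lim_\lambda\pi(U_{n,\lambda})=e_n$. For $x\in Q$ we have $q_jxp_i=r_{ji}E_{11}$ with $r_{ji}\in R_0$, and consequently
\[
(e_nx)\cdot U_{n,\lambda}-U_{n,\lambda}\cdot(xe_n)
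=\sum_{i,j}\langle p_j,\,r_{ji}\cdot m_\lambda-m_\lambda\cdot r_{ji},\,q_i\rangle.
\]
The right-hand side tends to zero with $\lambda$, so
\[
\limsup_\lambda\|x\cdot U_{n,\lambda}-U_{n,\lambda}\cdot x\|\le2\|x-e_nx\|+2\|x-xe_n\|.
\]
Given a finite subset of $Q$ and a tolerance, we choose first $n$ and then $\lambda$. This produces an approximate diagonal for $Q$.
\end{proof}

We turn to the extension. The first step is to imitate a nilpotent algebra by a suitably normed matrix algebra in which the unwanted commuting pairs are absent.

\begin{lemma}\label{lE}
Let $S$ be a nilpotent Banach algebra with $2\le\dim S<\infty$, let $\varphi_0$ be a bilinear functional on $S$ satisfying~\eqref{pow}, and let $\varepsilon>0$. Then there exist a Banach algebra $E$, isomorphic to some $M_k(\mathbb{C})$ and with $\|1\|=1$, and linear maps $\theta\colon S\to E$ and $\rho\colon E\to S$ such that:
\begin{enumerate}
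\item $\|\theta\|\le2$, $\|\rho\|\le1$, and $\rho\theta$ is the identity on $S$;
\item $\|\theta(xy)-\theta(x)\theta(y)\|\le\varepsilon\|x\|\|y\|$ for all $x,y\in S$;
\item $|\varphi_0(\rho(a),\rho(b))|\le\varepsilon\|a\|\|b\|$ for all commuting $a,b\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^\sharp=\mathbb{C}1\oplus S$ with the $\ell^1$-sum norm, and extend $\varphi_0$ to $S^\sharp$ by letting it vanish when one of its arguments is $1$. Let $T=\bigoplus_{j\ge0}T_j$ be the tensor algebra of the vector space $S$, that is, the free unital algebra on a basis $X$ of $S$. Let $\kappa\colon T\to S^\sharp$ be the unital homomorphism which is the identity on $T_1=S$. We claim that there is $d\ge2$ such that $\kappa(T_{\ge d})=0$ and
\begin{equation}\label{e61}
f,g\in T,\ [f,g]\in T_{\ge d}\ \ \Longrightarrow\ \ \varphi_0(\kappa(f),\kappa(g))=0.
\end{equation}
The first condition holds for all large $d$. If the claim is false, then for all large $d$ there is a pair $f_d,g_d$ violating~\eqref{e61}. Let the field $\mathbb{F}$ be the ultrapower of $\mathbb{C}$ along a free ultrafilter on $\mathbb{N}$. Coefficient by coefficient, the sequences $(f_d)$ and $(g_d)$ define series $f,g\in\mathbb{F}\langle\langle X\rangle\rangle$. These commute, since any given coefficient of $[f_d,g_d]$ is eventually zero. As $\kappa$ annihilates long words, it extends to a homomorphism from $\mathbb{F}\langle\langle X\rangle\rangle$ to $S^\sharp\otimes\mathbb{F}$, and the $\mathbb{F}$-bilinear extension of $\varphi_0$ satisfies $\varphi_0(\kappa(f),\kappa(g))\neq0$. On the other hand, Cohn's theorem shows that $\kappa(f)$ and $\kappa(g)$ are polynomials in one element of $S\otimes\mathbb{F}$. The identities~\eqref{pow} are polynomial in the coordinates of $z$ and so remain valid in $S\otimes\mathbb{F}$. This contradiction proves the claim.

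Let $k=\dim T/T_{\ge d}$. The unital homomorphisms $h\colon T\to M_k(\mathbb{C})$ form an affine space. Those which are injective on $T_{<d}$ form a Zariski open set, which contains the left regular representation of $T/T_{\ge d}$. The surjective ones also form a Zariski open set, which is nonempty because $\dim S\ge2$. Fix $h$ in the intersection. Write $M_k(\mathbb{C})=\bigoplus_jV_j$ in such a way that $V_0\oplus\dots\oplus V_j=h(T_{\le j})$ for all $j$, and $V_j=h(T_j)$ for $j<d$. For $t\ge0$, define a product on this vector space by
\[
a*_tb=\sum_{l\le i+j}t^{i+j-l}(ab)_l\quad(a\in V_i,\ b\in V_j),
\]
where $(ab)_l$ is the component of $ab$ in $V_l$. Call the resulting algebra $E_t$; its identity is $1$. For $t>0$, multiplication by $t^j$ on $V_j$ is an isomorphism from $E_t$ onto $M_k(\mathbb{C})$. The algebra $E_0$ is the graded algebra associated with the filtration $(h(T_{\le j}))_j$, and is therefore generated by $1$ and $V_1$.

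The quotient of $E_0$ by $\bigoplus_{j\ge d}V_j$ is identified with $T/T_{\ge d}$ through $h$. Hence $\kappa$ induces a unital homomorphism $\kappa_0\colon E_0\to S^\sharp$. Let $\rho$ be $\kappa_0$ followed by the projection onto $S$, and let $\theta$ be the restriction of $h$ to $T_1$. Then $\kappa_0\theta=\rho\theta$ is the identity on $S$, and~\eqref{e61} gives
\begin{equation}\label{e62}
a*_0b=b*_0a\ \ \Longrightarrow\ \ \varphi_0(\rho(a),\rho(b))=0.
\end{equation}
Let $\Sigma$ be the semigroup in $E_0$ generated by $1$ and the elements
\[
\theta(x),\qquad 3\varepsilon^{-1}\bigl(\theta(xy)-\theta(x)*_0\theta(y)\bigr)\qquad(\|x\|,\|y\|\le1).
\]
These elements form a bounded subset of the nilpotent ideal $\bigoplus_{j\ge1}V_j$. So $\Sigma$ is bounded, and it spans $E_0$. Since $\kappa_0$ takes $\Sigma$ into the unit ball, $\kappa_0$ and $\rho$ are contractive for the norm $\|\cdot\|_\Sigma$, and $\|1\|_\Sigma=1$.

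Give $E_t$ the algebra norm $\|a\|_t=\sup\{\|a*_tb\|_\Sigma:\|b\|_\Sigma\le1\}$. The product $*_t$ converges to $*_0$ as $t\to0$. Thus for small $t>0$ we have $\|\cdot\|_\Sigma\le\|\cdot\|_t\le2\|\cdot\|_\Sigma$, and (1) and (2) hold with $E=E_t$. If (3) failed along a sequence $t\to0$, then the compactness of the unit ball of $\|\cdot\|_\Sigma$ would yield a pair contradicting~\eqref{e62}.
\end{proof}

We have no bound for the amenability constant of $E$. The next two lemmas place $E$ in an algebra whose constant is universal. Diagonals obtained by averaging over a finite irreducible matrix group are used as in~\cite{GJW}, and the cubic phases below are Alltop's sequences~\cite{A}.

\begin{lemma}\label{lD}
Let $E$ be $M_k(\mathbb{C})$ with any algebra norm such that $\|1\|=1$. Then there exist a normed algebra $D$, isomorphic to some $M_n(\mathbb{C})$, an idempotent $p\in D$ of norm $1$, and a finite group $H$ in the unit ball of $D$, such that $H$ spans $D$ and $pDp$ is isometrically isomorphic to $E$.
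\end{lemma}

\begin{proof}
Let $n>\max\{k,3\}$ be a prime and $\zeta=e^{2\pi i/n}$. Let $H$ be the group of unitary operators on $\ell^2(\mathbb{Z}_n)$ of the form
\[
(hf)(x)=\zeta^{\beta x+\gamma}f(x+\alpha)\quad(\alpha,\beta,\gamma\in\mathbb{Z}_n).
\]
It spans $D=M_n(\mathbb{C})$. Let $W\colon\mathbb{C}^k\to\ell^2(\mathbb{Z}_n)$ send the $j$th basis vector to $f_j(x)=n^{-1/2}\zeta^{jx^3}$, for $1\le j\le k$. We have
\[
\langle hf_j,f_l\rangle=n^{-1}\sum_{x\in\mathbb{Z}_n}\zeta^{j(x+\alpha)^3-lx^3+\beta x+\gamma}.
\]
The polynomial in the exponent is nonconstant unless $j=l$ and $\alpha=\beta=0$. For a nonconstant polynomial of degree at most $3$, Weil's estimate~\cite[Theorem~5.38]{LN} bounds the modulus of the sum by $2\sqrt n$. Hence, as $n\to\infty$, we have $W^*W\to1$, and $W^*hW\to0$ uniformly over the nonscalar $h\in H$. We can thus fix $n$ so large that the isometry $V=W(W^*W)^{-1/2}$ satisfies $\|V^*hV\|_E\le1$ for all nonscalar $h\in H$. The same inequality is obvious for scalar $h$.

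Put $p=VV^*$ and identify $E$ with $pDp$ by $a\mapsto VaV^*$. If $U$ is the closed unit ball of $E$, then $pHp\subseteq U$. It follows that the bounded set $\Sigma=H\cup HUH$ is multiplicatively closed and that $U\subseteq\Sigma$ and $p\Sigma p\subseteq U$. The norm $\|\cdot\|_\Sigma$ on $D$ therefore restricts to the given norm on $E$.
\end{proof}

Compression to a corner does not preserve commutativity. We remedy this by twisting $D$ over a sphere of large dimension. Obstructions coming from bundles over high-dimensional spaces are well known in the theory of $C^*$-algebras; see, e.g.,~\cite{V}.

\begin{lemma}\label{lJ}
Let $E$ be as in Lemma~\ref{lD}. Then $E$ is isometrically a subalgebra of a separable, semisimple, $50$-amenable Banach algebra $J$ with the following property: for all commuting $f,g\in J$ there is a contractive linear projection $P$ of $J$ onto $E$ such that $P(f)$ and $P(g)$ commute.
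\end{lemma}

\begin{proof}
Take $D$, $p$, $H$, and $n$ from Lemma~\ref{lD}, and put $s=2p-1$, so that $s^2=1$ and $\|s\|\le3$. Let $Y$ be the unit sphere of $\mathbb{R}^{4n^2+1}$, and let $B=C(Y,D)$ with the supremum norm. The formula
\[
(\gamma f)(y)=sf(-y)s
\]
defines an automorphism of $B$ with $\gamma^2=\mathrm{id}$ and $\|\gamma\|\le9$. Let $J$ be its fixed point algebra. The map $\Psi=\mathrm{id}+\gamma$ is a $J$-bimodule homomorphism from $B$ to $J$ of norm at most $10$. Applying $\Psi$ to functions vanishing at $-y$, we see that evaluation at any $y\in Y$ maps $J$ onto $D$. Hence $J$ is semisimple. It contains $E=pDp$ as constant functions.

Let $f,g\in J$ commute. The Borsuk--Ulam theorem, applied to the map $(f,g)\colon Y\to D\times D\cong\mathbb{R}^{4n^2}$, gives a point $y$ with $f(y)=f(-y)$ and $g(y)=g(-y)$. Then $f(y)$ and $g(y)$ commute with $s$, and hence with $p$. So $P(F)=pF(y)p$ is a projection with the desired property.

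Let $(m_\lambda)$ be an approximate diagonal of $C(Y)$ bounded by $1$, and let $u_\lambda\in B\widehat\otimes B$ be the image of $m_\lambda$ under the contraction
\[
\chi\otimes\chi'\mapsto\frac1{|H|}\sum_{h\in H}\chi h\otimes\chi'h^{-1}.
\]
The tensor $\Delta=|H|^{-1}\sum_hh\otimes h^{-1}$ satisfies $a\cdot\Delta=\Delta\cdot a$ for all $a\in H$, and hence for all $a\in D$. As $B$ is spanned by the functions $\chi a$ with $\chi\in C(Y)$ and $a\in D$, the net $(u_\lambda)$ is an approximate diagonal for $B$. Put
\[
v_\lambda=\tfrac12(\Psi\otimes\Psi)(u_\lambda)\in J\widehat\otimes J.
\]
Then $\|v_\lambda\|\le50$ and $f\cdot v_\lambda-v_\lambda\cdot f\to0$ for all $f\in J$. From $\Psi(a)\Psi(b)=\Psi(ab+a\gamma(b))$ we obtain
\[
\pi(v_\lambda)=\tfrac12\Psi\bigl(\pi(u_\lambda)+r_\lambda\bigr),\qquad
r_\lambda(y)=m_\lambda(y,-y)\,\frac1{|H|}\sum_{h\in H}hsh^{-1}s,
\]
where $m_\lambda$ is regarded as a function on $Y\times Y$. The approximate diagonal property, applied to the coordinate functions, shows that $(y_j-y_j')m_\lambda(y,y')\to0$ uniformly for each $j$. Taking $y'=-y$ and using $\sum_jy_j^2=1$, we get $m_\lambda(y,-y)\to0$ uniformly. Thus $r_\lambda\to0$ and $\pi(v_\lambda)\to\frac12\Psi(1)=1$.
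\end{proof}

\begin{theorem}\label{tex}
There exists a separable, semisimple, amenable Banach algebra $A$ which is not zero Lie product determined. More precisely, there is a continuous bilinear functional $\varphi$ on $A$ which satisfies~\eqref{Z} but not~\eqref{der}.
\end{theorem}

\begin{proof}
Let $Q$ and $\varphi_0$ be as in Lemma~\ref{lQ}. Let $(Q_n)$ be an increasing sequence of finite-dimensional nilpotent subalgebras, of dimension at least $2$, with dense union. Lemma~\ref{lE}, applied to $S=Q_n$ and $\varepsilon=1/n$, provides $E_n$, $\theta_n$, and $\rho_n$. Lemma~\ref{lJ} then provides $J_n\supseteq E_n$.

Let $\mathcal{L}$ and $\mathcal{C}$ be the $\ell^\infty$-sum and the $c_0$-sum of the algebras $J_n$. The norm of $(f_n)+\mathcal{C}$ in $\mathcal{L}/\mathcal{C}$ is $\limsup_n\|f_n\|$. For $x\in\bigcup_nQ_n$, the element $\theta_n(x)$ is defined for all large $n$, and we put $\Theta(x)=(\theta_n(x))+\mathcal{C}$. By (1) and (2) of Lemma~\ref{lE}, $\Theta$ is a homomorphism with
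\[
\|x\|\le\|\Theta(x)\|\le2\|x\|.
\]
It therefore extends to an isomorphism of $Q$ onto a closed subalgebra of $\mathcal{L}/\mathcal{C}$. Let $A$ be the preimage of $\Theta(Q)$ in $\mathcal{L}$, and let $q\colon A\to Q$ be the resulting continuous surjective homomorphism with kernel $\mathcal{C}$. Both $\mathcal{C}$ and $Q$ are separable and amenable, and hence so is $A$. The coordinate maps take $A$ onto the semisimple algebras $J_n$ and separate its points, so $A$ is semisimple.

Define $\varphi(f,g)=\varphi_0(q(f),q(g))$. Since $q$ is onto and $\Gamma_{\varphi_0}\ne0$, the functional $\varphi$ does not satisfy~\eqref{der}, and so it is not of the form~\eqref{inner}.

To verify~\eqref{Z}, let $f=(f_n)$ and $g=(g_n)$ be commuting elements of $A$. For each $n$, choose a projection $P_n$ for the pair $f_n,g_n$ as in Lemma~\ref{lJ}, and put $x_n=\rho_nP_n(f_n)$ and $y_n=\rho_nP_n(g_n)$. By Lemma~\ref{lE}(3),
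\begin{equation}\label{e63}
|\varphi_0(x_n,y_n)|\le\|f\|\|g\|/n.
\end{equation}
For $x\in\bigcup_nQ_n$ and large $n$ we have $x_n-x=\rho_nP_n(f_n-\theta_n(x))$, whence
\[
\limsup_n\|x_n-x\|\le\limsup_n\|f_n-\theta_n(x)\|=\|\Theta(q(f)-x)\|\le2\|q(f)-x\|.
\]
Since $x$ can be taken arbitrarily close to $q(f)$, it follows that $x_n\to q(f)$. In the same way $y_n\to q(g)$. Letting $n\to\infty$ in~\eqref{e63}, we conclude that $\varphi(f,g)=0$.
\end{proof}

Johnson~\cite[Theorem~6.2]{J} proved that every continuous Jordan derivation from a symmetrically amenable Banach algebra into a Banach bimodule is a derivation. Our last result shows in particular that the symmetry cannot be omitted there.

\begin{corollary}
There exists a separable, semisimple, amenable Banach algebra $A$ which does not have property $\mathbb{B}$ and which admits a continuous Jordan derivation into $A^*$ that is not a derivation.
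\end{corollary}

\begin{proof}
Let $A$ and $\varphi$ be as in Theorem~\ref{tex}. By Corollary~\ref{cB}, $A$ does not have property $\mathbb{B}$. Define $\delta\colon A\to A^*$ by $\delta(a)(c)=\varphi(a,c)$. Then
\[
\bigl(\delta(ab)-\delta(a)\cdot b-a\cdot\delta(b)\bigr)(c)=\Gamma_\varphi(a,b,c)\quad(a,b,c\in A).
\]
The right-hand side vanishes for $a=b$ by Lemma~\ref{lid}, but it does not vanish identically.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABEV0}
J. Alaminos, M. Bre\v sar, J. Extremera, A. R. Villena, Maps preserving zero products, \emph{Studia Math.} \textbf{193} (2009), 131--159.

\bibitem{I}
J. Alaminos, M. Bre\v sar, J. Extremera, A. R. Villena, Zero Lie product determined Banach algebras, \emph{Studia Math.} \textbf{239} (2017), 189--199.

\bibitem{II}
J. Alaminos, M. Bre\v sar, J. Extremera, A. R. Villena, Zero Lie product determined Banach algebras, II, \emph{J. Math. Anal. Appl.} \textbf{474} (2019), 1498--1511; cited from arXiv:1709.09432.

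\bibitem{A}
W. O. Alltop, Complex sequences with low periodic correlations, \emph{IEEE Trans. Inform. Theory} \textbf{26} (1980), 350--354.

\bibitem{Br}
A. Braun, The nilpotency of the radical in a finitely generated P.I. ring, \emph{J. Algebra} \textbf{89} (1984), 375--396.

\bibitem{Bj}
M. Bre\v sar, Jordan derivations revisited, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{139} (2005), 411--425.

\bibitem{Bbook}
M. Bre\v sar, \emph{Zero Product Determined Algebras}, Frontiers in Mathematics, Birkh\"auser/Springer, 2021.

\bibitem{Bz}
M. Bre\v sar, Jordan maps and zero Lie product determined algebras, arXiv:2209.13201.

\bibitem{BGV}
M. Bre\v sar, M. L. C. Godoy, A. R. Villena, Maps preserving two-sided zero products on Banach algebras, arXiv:2112.08809.

\bibitem{C}
P. M. Cohn, \emph{Free Rings and Their Relations}, 2nd ed., Academic Press, 1985.

\bibitem{D}
H. G. Dales, \emph{Banach Algebras and Automatic Continuity}, Oxford University Press, 2000.

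\bibitem{Gr}
N. Gr\o nb\ae k, Weak and cyclic amenability for non-commutative Banach algebras, \emph{Proc. Edinburgh Math. Soc.} \textbf{35} (1992), 315--328.

\bibitem{GJW}
N. Gr\o nb\ae k, B. E. Johnson, G. A. Willis, Amenability of Banach algebras of compact operators, \emph{Israel J. Math.} \textbf{87} (1994), 289--324.

\bibitem{GW}
N. Gr\o nb\ae k, G. A. Willis, Embedding nilpotent finite-dimensional Banach algebras into amenable Banach algebras, \emph{J. Funct. Anal.} \textbf{145} (1997), 99--107.

\bibitem{H}
I. N. Herstein, \emph{Topics in Ring Theory}, University of Chicago Press, 1969.

\bibitem{J}
B. E. Johnson, Symmetric amenability and the nonexistence of Lie and Jordan derivations, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{120} (1996), 455--473.

\bibitem{LN}
R. Lidl, H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Re}
C. J. Read, Commutative, radical amenable Banach algebras, \emph{Studia Math.} \textbf{140} (2000), 199--212.

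\bibitem{Ru}
V. Runde, \emph{Lectures on Amenability}, Lecture Notes in Mathematics 1774, Springer, 2002.

\bibitem{V}
J. Villadsen, Simple $C^*$-algebras with perforation, \emph{J. Funct. Anal.} \textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
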